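# The collision rate of inertial particles in a white-noise flow: kinetic limit, clustering and the sling effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ inertial particles driven by Stokes drag in a common incompressible Gaussian flow, white in time. There is no molecular noise, and particles are removed on contact. For every Stokes number $\mathrm{St}$ we prove convergence to $\partial_tf=\frac12\Delta f-Kf^2$. As $\mathrm{St}\to0$, uniformly in the contact distance $a$,
$$K=(1+o(1))\,K_0(a)\,a^{-(20+o(1))\mathrm{St}}+a^2e^{-(1+o(1))/(6\,\mathrm{St})},$$
where $K_0(a)\asymp a^3$ is the Saffman–Turner rate. This proves, for this flow, the clustering-plus-caustics law of the physics literature. It implies a sharp transition at $\mathrm{St}=1/(6\log(1/a))$. We also prove Abrahamson's law as $\mathrm{St}\to\infty$.

## 1. Introduction

### 1.1 The model

Let $W(x,t)$ be a centred Gaussian vector field on $\mathbb R^3$ with covariance $(t\wedge t')\,\mathsf C(x-x')$. As in Flandoli–Huang [7], $\mathsf C$ is smooth, divergence free, $O(3)$-isotropic and supported in the unit ball, with $\mathsf C(0)=I$. Write
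$$\omega=I-\mathsf C,\qquad \rho=|r|,\qquad \omega_L(\rho)=\rho^{-2}\,r\cdot\omega(r)r,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$
Isotropy, incompressibility and the formula $\omega(r)=\int(1-\cos k\cdot r)\hat{\mathsf C}(k)\,dk$ give a constant $\lambda$ such that
$$\omega_0(r):=\lambda(2\rho^2I-r\otimes r),\qquad \omega=\omega_0+O(\rho^4),\qquad \omega\le\omega_0,\qquad \omega\asymp\rho^2\langle\rho\rangle^{-2}I. \tag{1}$$
Since $\omega_L(1)=1$, we have $\lambda\ge1$.

Particles with relaxation time $\tau>0$ obey
$$dx_i=w_i\,dt,\qquad \tau\,dw_i=-w_i\,dt+W(x_i,dt),\qquad i=1,\dots,N. \tag{2}$$
The Stokes number is $\mathrm{St}=\lambda\tau$. Two surviving particles are removed as soon as their distance is at most $a\in(0,1]$. Simultaneous contacts are processed in a fixed order.

The initial data are independent of each other and of $W$. Each $x_i(0)/N$ has a density $f_0\le\Gamma<\infty$, and $w_i(0)\sim\mathcal N(0,I/2\tau)$. This is the scaling of [7]. Put
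$$\mu^N_t=\frac1N\sum_{i\text{ alive at time }N^2t}\delta_{x_i(N^2t)/N}.$$

The relative state $Z=(r,w)$ of two solutions of (2) solves
$$dr=w\,dt,\qquad \tau\,dw=-w\,dt+\sqrt{2\omega(r)}\,dB. \tag{3}$$
By (1), $\sqrt\omega$ is bounded and Lipschitz. Let $T=\inf\{t:|r_t|\le a\}$. Let $\gamma=\mathcal N(0,I/\tau)$ and $m(dz)=dr\,\gamma(dw)$. Write $\mathbf P=\int P_z\,m(dz)$ for the $\sigma$-finite law of (3) started from $m$.

### 1.2 Results

**Theorem 1 (kinetic limit).** For every $\tau>0$ and $a\in(0,1]$, the limit
$$K(a,\tau)=\lim_{t\to\infty}t^{-1}\,\mathbf P(T\le t)$$
exists and is finite. As $N\to\infty$, $\mu^N_t$ converges weakly, locally uniformly in $t$ and in probability, to the unique bounded weak solution of
$$\partial_tf=\tfrac12\Delta f-K(a,\tau)f^2,\qquad f(0)=f_0.$$

Define
$$K_0(a)=4\pi\Big(\int_a^\infty\frac{ds}{s^2\omega_L(s)}\Big)^{-1},\qquad\text{so that}\quad K_0(a)\sim12\pi\lambda a^3\quad(a\to0).$$
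This is the capacity found in [7], with zero molecular noise. It has the Saffman–Turner scaling [18].

**Theorem 2 (clustering plus caustics).** For each $\eta\in(0,1)$ there are $C,\tau_0>0$ such that, for all $\tau\le\tau_0$ and all $a\in(0,1]$,
$$K(a,\tau)\ge(1-\eta)K_0(a)\,a^{-20\,\mathrm{St}+C\,\mathrm{St}^2}+a^2e^{-(1+\eta)/(6\,\mathrm{St})},$$
$$K(a,\tau)\le(1+\eta)K_0(a)\,a^{-20\,\mathrm{St}-C\,\mathrm{St}^2}+a^2e^{-(1-\eta)/(6\,\mathrm{St})}.$$

**Theorem 3 (larger Stokes numbers).**

(a) For all $\eta,\tau_1>0$ there is $c>0$ such that $K(a,\tau)\ge c\,a^2e^{-(1+\eta)/(6\,\mathrm{St})}$ for all $\tau\le\tau_1$ and $a\le1$.

(b) For fixed $a$, $K(a,\tau)\sim\sqrt{8\pi}\,a^2\tau^{-1/2}$ as $\tau\to\infty$. This is Abrahamson's law [1].

These theorems have three immediate consequences.

* **A sharp transition.** Let $a\to0$ with $\mathrm{St}\log(1/a)\to s<\infty$. If $s<1/6$, then $K/K_0\to e^{20s}$. If $s>1/6$, then $K=a^{2+1/(6s)+o(1)}$. So clustering multiplies the rate by at most $e^{10/3}$ before caustics take over.
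* **Zero inertia is a singular limit.** For each fixed small $\tau>0$, $K\asymp a^2$ as $a\to0$, whereas $K_0\asymp a^3$.
* **The rate is not monotone in inertia.** For small $a$, $K(a,0+)\asymp a^3$, $K(a,1)\ge ca^2$ and $K(a,\infty)=0$.

### 1.3 Previous work

Kinetic limits for independently driven Brownian particles go back to Lang–Nguyen [14] and Hammond–Rezakhanlou [12]. For second-order models see [13, 15]. Flandoli and Huang [7] introduced the common flow, with no inertia, positive molecular noise and a soft reaction rate. They call the $N\to\infty$ limit of the inertial model too difficult at present. They also note that their theory misses Abrahamson's law, non-monotonicity, the rapid onset of collisions and particle concentration.

A velocity-dependent Smoluchowski equation is studied in [8]. Cerrai, Flandoli and Xie [4, 5] derive a drift that survives the small-mass limit. They show that it accelerates coalescence in two-dimensional cellular flows, with a prescribed reaction constant. For the linearised inertial dynamics, ergodicity is proved in [9], and bounds on the frequency of caustics in two dimensions in [16]. I know of no earlier rigorous derivation of the contact collision rate of inertial particles in a common flow.

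The form of Theorem 2 was predicted by physicists. The sling, or caustic, contribution is due to [6, 20, 21], and the additive law is developed in [21, 10] and reviewed in [3, 17]. The exponent $3-20\,\mathrm{St}$ is the start of the formal series for the correlation dimension [2, 11]. The action $1/6$ comes from a one-dimensional Kramers problem; see [20]. What is new here is the proof, its uniformity in $a$, and the link with the $N$-particle system. Moreover $K$ counts first contacts only, whereas the usual ghost-particle approximation also counts recollisions.

Like the theorem of [7], our results concern identical particles in a flow that is white in time. We do not prove an upper bound matching Theorem 3(a) at intermediate Stokes numbers.

The main tool is an explicit global supersolution of the Fokker–Planck equation (Section 6). It combines a Hilbert expansion, a power-law tail and a barrier of Freidlin–Wentzell type. Section 7 uses the classical method of perturbed test functions.

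## 2. Two particles

Call (3) with $\omega\equiv I$ the *free process*, and write $P^0_z$ for its law. It preserves $m$. It agrees with (3) until the *encounter time* $S=\inf\{t:|r_t|\le1\}$.

Let $q$ be a $C^1$ path with $q(0)=0$, and let $S(r)$ be the encounter time of $r+q$. The area formula for $(s,e)\mapsto e-q(s)$ gives, for $\Xi\ge0$,
$$\int_{0<S(r)<\infty}\Xi\big(S(r),r+q(S(r))\big)dr=\int_0^\infty\!\!\int_{\mathbb S^2}\Xi(s,e)\,(\dot q(s)\cdot e)_-\,1_{\{S(e-q(s))=s\}}\,de\,ds. \tag{4}$$

Let $\nu(de,dw)=(w\cdot e)_-\,de\,\gamma(dw)$, a finite measure. Write $\bar z=(r,-w)$, and let $E_s$ be the event that $|r_u|>1$ for $0<u\le s$. The stationary Ornstein–Uhlenbeck velocity is reversible, so (4) yields
$$\mathbf E\big[\varphi(Z_0)\Xi(S,Z_S);\,0<S<\infty\big]=\int_0^\infty\!\!\int\Xi(s,z)\,E^0_{\bar z}[\varphi(\bar Z_s);E_s]\,\nu(dz)\,ds. \tag{5}$$

**Lemma 4.** Let $p_s$ be the heat kernel of $\Delta$, and put
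$$K=\int P^0_{\bar z}(E_\infty)\,P_z(T<\infty)\,\nu(dz). \tag{6}$$
Then, as $t\to\infty$,
$$\int\Big|P_z(T\le t)-K\int_0^tp_s(r)\,ds\Big|\,m(dz)=o(t).$$
In particular (6) is the limit in Theorem 1.

*Proof.* Under $P_z^0$, the vector $(r_s/\sqrt s,w_s)$ is Gaussian. Its mean and covariance converge to those of $p_1(r)m(dz)$. So the law of $Z_s$ is within $o(1)$ of $p_s\,m$ in total variation.

Apply the Markov property at a fixed time $s_0$, and then let $s_0\to\infty$. This gives
$$\sup_{|\varphi|\le1}\Big|E^0_{\bar z}[\varphi(\bar Z_s);E_s]-P^0_{\bar z}(E_\infty)\int\varphi\,p_s\,dm\Big|\to0\qquad(s\to\infty).$$
Insert this in (5) with $\Xi(s,z)=1_{s\le t}P_z(T\le t-s)$ and use dominated convergence. The set $\{S=0\}$ has finite measure. ∎

**Lemma 5.** $P_{(r,w)}(S<\infty)\to0$ as $|r|\to\infty$, uniformly for bounded $\tau$ and bounded $|\tau w|$.

*Proof.* For the free process, $y=r+\tau w$ is a Brownian motion with generator $\Delta$, and
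$$\tau w_t=e^{-t/\tau}\tau w_0+\int_0^\infty e^{-s}\big(y_t-y_{(t-\tau s)_+}\big)\,ds.$$
Hence each moment of $D_k=\sup_{k\le t\le k+1}|r_t-y_k|$ is uniformly bounded. With $d_k=\Lambda(1+k)^{1/8}$,
$$P(S<\infty)\le\sum_kP(D_k>d_k)+\sum_kP(|y_k|\le1+d_k).$$
The first sum is small for large $\Lambda$. The second tends to $0$ as $|y_0|\to\infty$ by dominated convergence, since $\sum_{k\ge1} d_k^3k^{-3/2}<\infty$. ∎

**Lemma 6 (tubes).** Consider
$$dr=\pm w\,dt,\qquad dw=\kappa w\,dt+\sqrt{2\omega(r)}\,d\beta,$$
with $\kappa$ fixed. Let $z$ be a solution on $[0,t_0]$ with $\beta=\beta_0\in H^1$, and let $Z$ be a solution with $\beta=\sqrt\alpha B$. Given $\delta,\alpha_1>0$, there are $\delta',c>0$ such that
$$P\Big(\sup_{[0,t_0]}|Z-z|\le\delta\Big)\ge c\,e^{-\|\dot\beta_0\|_2^2/2\alpha}$$
whenever $|Z_0-z(0)|\le2\delta'$ and $\alpha\le\alpha_1$.

*Proof.* Take $\beta_0(0)=0$. Since $r$ is $C^1$, integration by parts gives
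$$\Big|\int_0^t\sqrt{2\omega(r)}\,d(\beta-\beta_0)\Big|\le C\|\beta-\beta_0\|_\infty\Big(1+\int_0^t|w|\Big).$$
By Gronwall's lemma, $\|\beta-\beta_0\|_\infty\le\delta'$ implies the event if $\delta'$ is small. By Cameron–Martin and Jensen, this has probability at least $e^{-\|\dot\beta_0\|_2^2/2\alpha}P(\sqrt\alpha\|B\|_\infty\le\delta')$. ∎

Every smooth curve $r(t)$ avoiding $0$ is a controlled path, because $\omega$ is invertible off $0$. So $P_z(T<\infty)$ is bounded below on compact sets. By Lévy's zero–one law,
$$\text{a.s. on }\{T=\infty\},\quad |Z_t|\to\infty. \tag{7}$$

## 3. Proof of Theorem 1

Here $a$ and $\tau$ are fixed. Continue all solutions of (2) forever, and call them *ghosts*. Let $Z_{ij},S_{ij},T_{ij}$ be the quantities above for the pair $i,j$. That pair can be removed only at time $T_{ij}$. If both particles are alive at time $s$, then $T_{ij}>s$.

We use four facts.

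* Each subfamily of ghosts is strong Markov in the full filtration.
* Until two disjoint groups have an encounter, their law is the same as if they were driven by independent copies of $W$. Indeed, the generators coincide until then.
* The unit neighbourhood of a curve of length $\ell$ has volume at most $C(1+\ell)$.
* Suppose ghost 1 is driven independently of the others. Let $\Xi_s\ge0$ depend only on the path $w_1$ and the other ghosts. Integrating over $x_1(0)$ with (4) gives, for $J\subset(0,\infty)$,
$$E[\Xi_{S_{12}};\,S_{12}\in J]\le CN^{-3}\int_JE\big[\Xi_s\,|w_1(s)-w_2(s)|\big]\,ds. \tag{8}$$

Fix $t\ge0$ and $\delta\in(0,1]$. Put $t_N=N^2t$ and $J=(t_N,\,t_N+\delta N^2]$.

**Lemma 7.** As $N\to\infty$, with $C$ independent of $t$ and $\delta$:

(a) $P(S_{12}=0)\le CN^{-3}$, $\;P(S_{12}\in J)\le C\delta/N$, and $P(S_{12}\le t_N<T_{12}<\infty)=o(1/N)$.

(b) $P(S_{12}\in J,\ S_{13}\in J,\ T_{23}>t_N)\le(C\delta^2+o(1))N^{-2}$.

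(c) The number of pairs with $S_{ij}\in J$ has variance $o(N^2)$.

*Proof.* (a) The law of $Z_{12}(0)$ is at most $\Gamma N^{-3}m$. With (5), this gives the first two bounds. It also bounds the third probability by
$$CN^{-3}\Big(1+\int_0^{t_N}\!\!\int P_z(u<T<\infty)\,\nu(dz)\,du\Big)=o(1/N). \tag{9}$$

(b) *Case $S_{23}>t_N$.* The earliest of the three encounters lies in $J$, and so does another one. After relabelling, these are $S_{12}$ and $S_{13}$. Up to $S_{12}$ we may take the three ghosts independent. By the Markov property, the probability is at most
$$C\,E\big[P_{Z_{13}(S_{12})}(S\le\delta N^2);\,S_{12}\in J\big].$$
By the volume bound, $\int P_{(r,w)}(S\le s)\,dr\le C(1+|w|+s)$. Integrate over $x_3(0)$ and then use (8). The result is at most $CN^{-6}\delta N^2(1+\delta N^2)$.

*Case $S_{23}\le t_N$.* Let $B=\{S_{23}\le t_N<T_{23}\}$. By symmetry assume $S_{12}\le S_{13}$. Up to $S_{12}$ we may take ghost 1 independent of the pair $(2,3)$. By the Markov property and (8), the probability is at most
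$$CN^{-3}\int_JE\big[1_B\,\Xi_s\,|w_1-w_2|(s)\big]ds,\qquad \Xi_s=\sup_{|e|=1}P_{(x_2(s)-x_3(s)+e,\;w_1(s)-w_3(s))}(S<\infty).$$
It suffices to show that the expectation is $o(1/N)$, uniformly in $s\ge t_N$.

Each $w_i$ is an Ornstein–Uhlenbeck process in the full filtration. Conditioning at $S_{23}$ and using (8) gives $E[1_B(1+\sum_{i\le3}|w_i(s)|^2)]\le C/N$. So the part where some speed exceeds $\Lambda$ contributes at most $C/(\Lambda N)$.

On the rest, Lemma 5 makes $\Xi_s$ as small as we wish unless $Z_{23}(s)$ lies in a compact set $\mathcal K$. As in (9),
$$P(B,\,Z_{23}(s)\in\mathcal K)\le CN^{-3}\Big(1+\int_0^{t_N}\!\!\int P_z(T>u,\ Z\text{ visits }\mathcal K\text{ after time }u)\,\nu(dz)\,du\Big).$$
This is $o(1/N)$ by (7).

(c) We first show that the encounter graph of $k$ given ghosts is connected by time $\sup J$ with probability $O((\log N/N)^{k-1})$. Apart from an event of superpolynomially small probability, all speeds stay below $\log N$.

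Give the relative initial positions Lebesgue measure. Let $V_k$ be the measure of the event that the graph becomes connected by time $\sup J$, with all speeds at most $\log N$ until it does. At that moment the ghosts split into two connected groups that are having their first encounter. Take these groups independent, and integrate over the translation of one of them. The volume bound gives
$$V_k\le C_kN^2\log N\sum_{j=1}^{k-1}V_jV_{k-j},\qquad V_1=1.$$
Thus $V_k=O((N^2\log N)^{k-1})$. Multiplying by $(\Gamma N^{-3})^{k-1}$ proves the claim.

It follows that $P(S_{12},S_{34}\in J)\le P(S_{12}\in J)^2+O((\log N/N)^3)$. Overlapping pairs are handled by the case $k=3$. So the variance is $O(N\log^3N)$. ∎

**Tightness.** The processes $Y_i(t)=(x_i+\tau w_i)(N^2t)/N$ are standard Brownian motions. By the speed bound, we may redefine $\mu^N$ using the $Y_i$. For $\varphi\in C_c^\infty$, Itô's formula gives
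$$\langle\mu_t^N,\varphi\rangle=\frac1N\sum_i\varphi(Y_i(0))+\frac12\int_0^t\langle\mu^N_s,\Delta\varphi\rangle\,ds+\mathcal M^N_t-D^N_t. \tag{10}$$
Here $ND_t^N$ is the sum of $\varphi$ over the positions $Y_i$ at removal. The bracket of $Y_i$ and $Y_j$ vanishes before their encounter, so $E(\mathcal M_t^N)^2=O(1/N)$.

By Lemma 7(a) and (c), at most $C\delta N$ particles are removed during $J$, with probability tending to 1. Hence $D^N$ is tight, and its limits are Lipschitz and start at $0$. No mass escapes to infinity, since the $Y_i$ are Brownian. So $\mu^N$ is tight, with continuous limits.

Two ghosts can be coupled to independent ones outside an event of probability $O(1/N)$. So the empirical measure of all ghosts converges to $e^{t\Delta/2}f_0$. Every limit of $\mu^N_t$ therefore has a density $f_t\le\Gamma$.

**The reaction term.** Call $\{i,j\}$ a *candidate* if both particles are alive at $t_N$, $S_{ij}>t_N$ and $T_{ij}\in J$. Call it *late* if $S_{ij}\le t_N<T_{ij}<\infty$. Put
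$$\Theta=\frac1N\sum_{\text{candidates}}\big(\varphi(Y_i(t))+\varphi(Y_j(t))\big).$$

A pair removed during $J$ is a candidate or is late. A candidate that is not removed overlaps another candidate or a late pair. A late pair overlaps at most two of the candidates that overlap no other candidate. So by Lemma 7(a) and (b), the candidates and the removed pairs differ by at most $(C\delta^2+o(1))N$ pairs in expectation.

By Hölder's inequality, evaluating $\varphi$ at time $t$ instead of at removal costs at most $C(\delta+o(1))^{3/4}\delta^{1/2}$. Thus
$$E\big|D^N_{t+\delta}-D^N_t-\Theta\big|\le C\delta^{5/4}+o(1). \tag{11}$$

By the Markov property of each pair,
$$E[\Theta\mid\mathcal F_{t_N}]=\frac1N\sum_{i\ne j\text{ alive}}\varphi(Y_i(t))\,1_{\{S_{ij}>t_N\}}\,P_{Z_{ij}(t_N)}(T\le\delta N^2).$$
On $\{S_{ij}>t_N\}$, the law of $Z_{ij}(t_N)$ is at most $\Gamma N^{-3}m$. Let $g_\delta=\int_0^\delta p_s\,ds$. By Lemma 4 we may replace the last factor by $KN^{-1}g_\delta((x_i-x_j)/N)$, with error $o(1)$ in $L^1$.

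The same domination lets us replace $g_\delta$ by any $g\in C_c$, at cost $C\|g-g_\delta\|_1$. After that, dropping the indicator and passing to the $Y_i$ costs $o(1)$.

Let $(f,D)$ be a limit point, and let $\Phi$ be a bounded continuous functional of its past up to a time $t_1\le t$. Letting $N\to\infty$ and then $g\to g_\delta$, we get from (11)
$$\Big|E\Big[\Phi\cdot\Big(D_{t+\delta}-D_t-K\int\varphi\,f_t\,(g_\delta*f_t)\,dx\Big)\Big]\Big|\le C\delta^{5/4}.$$
Divide by $\delta$, integrate over $t\in[t_1,t_2]$ and let $\delta\to0$. Since $g_\delta/\delta$ is an approximate identity and $f\le\Gamma$, we find that
$$D_t-K\int_0^t\!\!\int\varphi f_s^2\,dx\,ds$$
is a martingale. It is Lipschitz and starts at $0$, so it vanishes.

By (10), $f$ is a bounded weak solution. Duhamel's formula and Gronwall's lemma give uniqueness. ∎

## 4. Proof of Theorem 3(b)

Put $\varepsilon=\tau^{-1/2}$ and $u=w/\varepsilon$, and measure time in units of $\sqrt\tau$. Then
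$$dr=u\,dt,\qquad du=-\varepsilon u\,dt+\sqrt{2\varepsilon\omega(r)}\,dB,$$
and $u$ is standard Gaussian under $\gamma$. On bounded time intervals, the paths converge to straight lines as $\varepsilon\to0$.

Start the free process with $|r_0|\ge1$ and $r_0\cdot u_0>0$. We claim that its probability of returning to the unit ball tends to $0$, locally uniformly in the starting point.

Up to time $\delta/\varepsilon$ we have $r_0\cdot u_t\ge r_0\cdot u_0/2$, except with a probability that tends to $0$ with $\delta$, independently of $\varepsilon$. On that event, for small $\varepsilon$, a return must come later and must cover path length at least 1 inside $\{|r|\le2\}$. For $t\ge\delta/\varepsilon$, the law of $r_t$ given $u_t$ is Gaussian with covariance at least $c_\delta(t/\varepsilon)I$. So the expected path length is
$$\int_{\delta/\varepsilon}^\infty E^0\big[|u_t|;\,|r_t|\le2\big]\,dt\le C_\delta\int_{\delta/\varepsilon}^\infty(t/\varepsilon)^{-3/2}dt\le C_\delta\varepsilon^2.$$
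This proves the claim.

In (6), therefore, the first factor tends to 1. The second tends almost everywhere to the indicator that the straight line hits the ball of radius $a$. Dominated convergence gives $\sqrt\tau K\to\pi a^2E|u|=\sqrt{8\pi}\,a^2$. ∎

## 5. Sling collisions: proof of Theorem 3(a)

From now on we measure time in units of $\tau$ and put $v=\tau w$, $y=r+v$ and $Z=(r,v)$. Then
$$dr=v\,dt,\qquad dv=-v\,dt+\sqrt{2\tau\omega(r)}\,dB,\qquad \tau K=\lim_{t\to\infty}t^{-1}\mathbf P(T\le t).$$
Now $\gamma(v)$ is the density of $\mathcal N(0,\tau I)$, and $y$ is a martingale. The generator and its adjoint are
$$L=b+\tau\,\omega:\nabla_v^2,\qquad L^*=-b+3+\tau\,\omega:\nabla_v^2,\qquad b=v\cdot\nabla_r-v\cdot\nabla_v .$$

Let $Z^*$ be the diffusion with generator $L^*-3$. For path functionals $\Phi\ge0$,
$$\int E_z\Phi\big((Z_s)_{s\le t}\big)\,dz=e^{3t}\int E_z\Phi\big((Z^*_{t-s})_{s\le t}\big)\,dz. \tag{12}$$
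To see this, alternate the linear flow, whose Jacobian is $e^{-3t}$, with the kicks $v\mapsto v+\sqrt{2\tau\omega(r)}\,\Delta B$. The kicks preserve volume and have the same law as their inverses. So (12) is exact for this scheme, and it passes to the limit. Neither process reaches the fixed point $z=0$, since the coefficients are Lipschitz.

**A path of action close to $1/(6\lambda)$.** Fix a unit vector $e$. The path $r(t)=\rho(t)e$ is controlled, with cost
$$\mathcal I=\tfrac12\|\dot\beta_0\|_2^2=\int\frac{(\ddot\rho+\dot\rho)^2}{4\omega_L(\rho)}\,dt .$$
By Lemma 5, choose $R_0\ge3$ such that $P_z(S<\infty)\le\frac12$ whenever $|r|\ge R_0-1$, $|v|\le1$ and $\tau\le\tau_1$. First move monotonically from rest at $R_0$ to rest at a small $\rho_0$. Done over a long time $t_1$, this costs $O(1/t_1)$.

Next put $X=\dot\rho/\rho$, so that $(\ddot\rho+\dot\rho)/\rho=\dot X+X+X^2$. For a small $\epsilon>0$, proceed as follows.

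1. Move $X$ at unit speed from $0$ to $-\epsilon$.
2. Follow $\dot X=X+X^2$ down to $-1+\epsilon$.
3. Move at unit speed to $-1-\epsilon$.
4. Switch the control off.

The cost is at most
$$\sup_{\rho\le\rho_0}\frac{\rho^2}{\omega_L(\rho)}\Big(\int_{-1}^0|X+X^2|\,dX+O(\epsilon)\Big),$$
and the integral equals $1/6$. In the last step $\rho+\dot\rho$ is a negative constant, so $\rho$ reaches $0$ at a finite time $t_0$ with $\dot\rho(t_0)<0$. We obtain a path $z(t)$ with $\rho$ nonincreasing and $\mathcal I\le(1+\eta/2)/(6\lambda)$.

**Counting collisions.** Choose $c_1>0$ and $\delta\in(0,1)$ such that $\rho(t)\le2\delta$ implies $\dot\rho(t)\le-c_1-\delta$, and $\delta^2\le\eta/(6\lambda)$. Let $\delta'\le\delta$ come from Lemma 6 for $Z^*$ and the reversed path. Since $K$ increases with $a$, we may assume $a\le\delta'$.

Put $s_k=3ka/c_1$ and
$$\mathcal E_k=\Big\{S>s_k,\quad \sup_{t\le t_0}|Z_{s_k+t}-z(t)|\le\delta,\quad |r_{s_k+t_0}|\le a\Big\}.$$
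These events are disjoint. Indeed, suppose that $\mathcal E_j$ and $\mathcal E_k$ both occur, with $j<k$. Then $|r_{s_j+t_0}|\le a$, so $s_k<s_j+t_0$. The tube condition in $\mathcal E_k$ then forces $v\cdot e\le-c_1$ on $[s_j+t_0,s_k+t_0]$. So $r$ moves by at least $3a$ between two points of a ball of radius $a$, which is impossible.

By reversibility of the free process and the choice of $R_0$, the measure $\mathbf P(Z_{s_k}\in\cdot\,,S>s_k)$ has density at least $\gamma(v)/2$ within distance $\delta$ of $z(0)$. Apply (12), integrating over endpoints with $|r|\le a$ and $|v-\dot\rho(t_0)e|\le\delta'$. Lemma 6 gives
$$\mathbf P(\mathcal E_k)\ge c\,a^3\tau^{-3/2}e^{-(\mathcal I+\delta^2/2)/\tau}.$$
There are $c_1/(3a)$ of these events per unit time, and $T\le s_k+t_0$ on $\mathcal E_k$. Theorem 3(a) follows. ∎

## 6. An upper bound for sling collisions

Fix $A\in(0,1/6)$. In Sections 6 and 7, $\tau$ is small. Constants may depend on $A$, but not on $a$ or $\tau$.

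### 6.1 A barrier

For $r\ne0$ put $X=r\cdot v/\rho^2$ and $Q=|v|^2/\rho^2$. Set $Q=\infty$ at $r=0$. Write $\|p\|^2=p\cdot\omega(r)p/\lambda$. Direct computation and (1) give
$$bX=Q-X-2X^2\ge-X-X^2,\qquad bQ=-2(1+X)Q,$$
$$\|\nabla_vX\|^2\le1,\qquad \|\nabla_vQ\|^2\le8Q .$$

Since $\int_{-1}^0|X|(1+X)\,dX=1/6$, there are $\kappa,c_0\in(0,1)$ and a smooth nonincreasing function $u$ such that
$$u(0)=0,\quad \operatorname{supp}u'\subset[-1+c_0,0],\quad |u'|\le\kappa|X(1+X)|,\quad u_*:=u(-1)>A.$$
Put $\delta=c_0(1-\kappa)/8$ and define
$$\Psi_0=u(X)+\delta Q,\qquad \mathcal O=\{r\ne0,\ \Psi_0<u_*\}.$$

On the cone $\mathcal O$ we have $X>-1+c_0$ and $Q\le C$. Hence
$$|v|\le C\rho,\qquad |y-sv|\asymp\rho\quad(0\le s\le1)\qquad\text{on }\overline{\mathcal O}. \tag{13}$$
Also, on $\mathcal O$,
$$b\Psi_0\le-\frac{u'^2}{\kappa}-2\delta c_0Q,\qquad \|\nabla_v\Psi_0\|^2\le\big(|u'|+\delta\sqrt{8Q}\big)^2\le\frac{u'^2}\kappa+\delta c_0Q.$$

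Choose a smooth $\phi$ with $\phi(0)=0$, $\phi(u_*)=A$, $0\le\phi'\le1$, and $\phi'$ compactly supported in $(0,u_*)$. Set $\Psi=\phi(\Psi_0)$. This function is smooth on $\mathbb R^6\setminus\{0\}$ and equals $A$ off $\mathcal O$.

We have $\Psi\le\Psi_0\le(\kappa/2+\delta)Q$, and $\kappa/2+\delta<1/2$. So there is $q\in(0,\frac14]$ such that $\{Q\le q\}\subset\mathcal O$ and $\Psi=0$ there. Using $\phi'^2\le\phi'$ and $|\phi''|\le C\sqrt{\phi'}$, we obtain
$$b\Psi+\|\nabla_v\Psi\|^2\le-c\,\phi'(\Psi_0),\qquad \rho|\nabla_v\Psi|+\rho^2|\nabla_v^2\Psi|\le C\sqrt{\phi'(\Psi_0)}. \tag{14}$$

### 6.2 A global supersolution

Put $\varepsilon=\sqrt\tau/\langle r\rangle$, $\sigma=\varepsilon\rho$ and $\xi=v/\sigma$. Then $\tau\omega\asymp\sigma^2I$ and $Q=\varepsilon^2|\xi|^2$. Define
$$G_0=\langle y\rangle^{-3}(\sigma^2+|v|^2)^{-7/4},\qquad G=G_0\,e^{-\Psi/\mathrm{St}}.$$

**Lemma 8.** There is a smooth function $M$ on $\mathbb R^6\setminus\{0\}$ such that
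$$M\ge\tfrac12\tau^{3/2}G,\qquad L^*M\le-\tfrac18\tau^{3/2}G .$$
Moreover $M=\tau^{3/2}G$ off $\mathcal O$, and $M\le CG$ for $\rho\le2$. The same holds with $G_0$ in place of $G$, for a function $M_0$.

*Proof. Step 1: the tail.* Let $P=\sigma^2+|v|^2$. We have $by=0$. Since $|\nabla\sigma|\le\sqrt\tau$, also $bP\le\sqrt\tau P-2|v|^2$. The diffusion term is at most $C\sigma^2(P^{-1}+1)G_0$. Therefore
$$L^*G_0\le\big(3-\tfrac72+C\langle\xi\rangle^{-2}+C\sqrt\tau\big)G_0 .$$

On the support of $\phi'(\Psi_0)$ we have $|v|\asymp|y|\asymp\rho$, so $|\nabla_v\log G_0|\le C/\rho$. By (14),
$$\frac{L^*G}G-\frac{L^*G_0}{G_0}\le\frac{b\Psi+\|\nabla_v\Psi\|^2}{\mathrm{St}}+C\sqrt{\phi'}\le-\frac{c\phi'}{\mathrm{St}}+C\sqrt{\phi'}\le C\tau.$$
So for a fixed large $R$,
$$L^*G\le-\tfrac14G+CG\,1_{\{|\xi|\le R\}}. \tag{15}$$

*Step 2: the core.* Let $\gamma_r(v)$ be the density of $\mathcal N(0,\tau\omega(r))$, and let
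$$n(\rho)=\int_\rho^\infty\frac{s^{1/2}\,ds}{(1+s^2)\,\omega_L(s)}\asymp\rho^{-1/2}.$$
Then
$$\tau\operatorname{div}(\omega\nabla n)=-\tau\rho^{-2}\Big(\frac{\rho^{5/2}}{1+\rho^2}\Big)'\le-c\,\varepsilon^2n. \tag{16}$$

Say that a function has *type $k$* if it equals $\varepsilon^kn\gamma_r\,p(r,\xi)$, where $p$ is a polynomial in $\xi$ whose coefficients do not depend on $\tau$ and have $j$-th derivatives $O(\rho^{-j})$ for all $j\ge0$. Such a function is $O(\varepsilon^kn\sigma^{-3}e^{-c|\xi|^2})$. Since $v=\varepsilon\rho\xi$, the operator $v\cdot\nabla_r$ raises the type by one.

Write $L^*=\mathcal J-v\cdot\nabla_r$. Then
$$\mathcal J(\gamma_rp)=\gamma_r\big(\sigma^{-2}\tau\omega:\nabla_\xi^2-\xi\cdot\nabla_\xi\big)p .$$
This operator is triangular on polynomials, with diagonal entry $-d$ in degree $d$. So if $h$ has type $k$ and $\int h\,dv=0$, then $\mathcal JU=h$ has a solution of type $k$.

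Put $U_0=n\gamma_r$ and solve $\mathcal JU_1=v\cdot\nabla_rU_0$. Multiplying by $v$, integrating, and using $\operatorname{div}\omega=0$, we find $\int vU_1\,dv=-\tau\omega\nabla n$. We can therefore solve
$$\mathcal JU_2=v\cdot\nabla_rU_1+\tau\operatorname{div}(\omega\nabla n)\,\gamma_r .$$
Each $U_k$ has type $k$, and
$$L^*(U_0+U_1+U_2)=\tau\operatorname{div}(\omega\nabla n)\,\gamma_r-v\cdot\nabla_rU_2 .$$

Let $U=\chi(Q)(U_0+U_1+U_2)$, where the smooth cutoff $\chi$ equals 1 on $[0,q/2]$ and $0$ on $[q,\infty)$. On the support of $\chi'$ we have $|\xi|\asymp1/\varepsilon$. The sum $U_0+U_1+U_2$ can be negative only where $|\xi|\ge\varepsilon^{-c}$. In both regions the Gaussian factor absorbs any power of $\varepsilon$. With (16), this gives
$$L^*U\le n\sigma^{-3}\big(-c\,\varepsilon^21_{\{|\xi|\le R\}}+C\varepsilon^3e^{-c|\xi|^2}\big),$$
$$-C\varepsilon^3e^{-c|\xi|^2}\le\frac{U}{n\sigma^{-3}}\le Ce^{-c|\xi|^2}.$$

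*Step 3: matching.* On $\{Q\le q\}$ we have $\Psi=0$ and $|y|\asymp\rho$. Hence
$$\tau^{3/2}G\asymp\varepsilon^{5/2}\,n\sigma^{-3}\langle\xi\rangle^{-7/2}.$$
Take $M=U+\tau^{3/2}G$, and note that $\varepsilon^3\ll\varepsilon^{5/2}\ll\varepsilon^2$ uniformly in $r$. The negative term in $L^*U$ absorbs the positive term coming from (15). The tail absorbs the errors of order $\varepsilon^3$.

Finally, $|U|\le C\varepsilon^{-5/2}\tau^{3/2}G\le CG$ for $\rho\le2$. The same proof with $\Psi\equiv0$ gives $M_0$. ∎

### 6.3 Paths that have left the cone

Let $\zeta=\inf\{t:Z_t\notin\mathcal O\}$. Let $\chi_1(r)$ be a smooth cutoff equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Write $\mathbf P'$ for the law started from $\chi_1m$. It differs from $\mathbf P$ by a finite measure, so it defines the same $K$.

**Proposition 9.** For all $a\le1$ and $t\ge0$,
$$\mathbf E'\big[|v_t|;\ \zeta\le t,\ |r_t|\le2a\big]\le C\tau^{-4}e^{-A/\mathrm{St}}a^3 .$$

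*Proof.* Since $\Psi\le(\frac12-c)Q$ and $\lambda\ge1$, for $\rho\ge1$ we have $\gamma\le\tau^{-3/2}e^{-c|v|^2}e^{-\Psi/\mathrm{St}}$. Hence
$$\langle v\rangle\gamma\le C\tau^{-3/2}G\qquad\text{wherever }1\le\rho\le C\langle v\rangle. \tag{17}$$

Put $\bar M=\chi_1\gamma+\tau^{-4}M$. We have $L^*(\chi_1\gamma)=-\gamma\,v\cdot\nabla\chi_1$, so (17) and Lemma 8 give $L^*\bar M\le0$. Off $\mathcal O$ we have $\rho\le C|v|$ and $\Psi=A$, so
$$\bar M\le C\tau^{-5/2}e^{-A/\mathrm{St}}G_0\le C\tau^{-4}e^{-A/\mathrm{St}}M_0 .$$

Both $e^{3t}\bar M(Z_t^*)$ and $e^{3t}M_0(Z^*_t)$ are nonnegative supermartingales. Let $\zeta^*$ be the exit time of $Z^*$ from $\mathcal O$. By (12), the density of $\mathbf P'(Z_t\in\cdot\,,\zeta\le t)$ at $z$ is
$$e^{3t}E_z\big[(\chi_1\gamma)(Z^*_t);\zeta^*\le t\big]\le E_z\big[e^{3\zeta^*}\bar M(Z^*_{\zeta^*});\zeta^*\le t\big]\le C\tau^{-4}e^{-A/\mathrm{St}}M_0(z).$$
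For $\rho\le2$ we have $|v|M_0\le C|v|^{-5/2}\langle v\rangle^{-3}$, which is integrable in $v$. ∎

## 7. Clustering and the proof of Theorem 2

### 7.1 The effective generator

In the coordinates $(y,v)$,
$$L=-v\cdot\nabla_v+\tau\mathcal B,\qquad \mathcal B=\omega(y-v):(\nabla_y+\nabla_v)^2 .$$
Define
$$\mathcal Rh(y,v)=\int_0^1\big(h(y,sv)-h(y,0)\big)\frac{ds}s,$$
so that $v\cdot\nabla_v\mathcal Rh=h-h|_{v=0}$. For $F=F(y)$, put $F_1=\mathcal{RB}F$ and $F_2=\mathcal{RB}F_1$. Then
$$L(F+\tau F_1+\tau^2F_2)=\tau\operatorname{div}(\omega\nabla F)+\tau^2\mathcal AF+\tau^3\mathcal BF_2, \tag{18}$$
where $\mathcal AF=\mathcal BF_1|_{v=0}$.

Taylor expansion gives
$$F_1=\big(-v_k\partial_k\omega_{ij}+\tfrac14v_kv_l\partial_{kl}\omega_{ij}+O(|v|^3)\big)\partial_{ij}F.$$
Therefore
$$\mathcal AF=-2\,\omega_{kl}\,\partial_k\omega_{ij}\,\partial_{ijl}F-\tfrac32\,\omega_{kl}\,\partial_{kl}\omega_{ij}\,\partial_{ij}F. \tag{19}$$

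We evaluate this for $\omega=\omega_0$ and $F=|y|^{-3}$. In that case
$$\omega_0:\nabla^2F=0,\qquad \Delta F=6|y|^{-5},\qquad \omega_0y=\lambda|y|^2y,\qquad \operatorname{tr}\omega_0=5\lambda|y|^2.$$
The two contractions in (19) are
$$4\lambda^2|y|^2\,y\cdot\nabla\Delta F=-120\lambda^2F,\qquad 4\lambda\operatorname{tr}\omega_0\,\Delta F=120\lambda^2F.$$
So $\mathcal AF=60\lambda^2F$.

Return to the true $\omega$, and write $s=|y|$. Put
$$F^0(s)=\int_s^\infty\frac{dt}{t^2\omega_L(t)}\asymp s^{-3}\langle s\rangle^2,\qquad k_0(s)=s^3\mathcal AF^0 .$$
Near $0$, $F^0\sim s^{-3}/(3\lambda)$. By (1) and the computation above,
$$k_0(s)=20\lambda+O(s^2).$$
Moreover $k_0=0$ for $s\ge1$, and $|k_0^{(j)}|\le C_js^{-j}$.

### 7.2 Two potentials

Let $\Lambda$ be a large constant, and assume $\Lambda\tau\le1$. Define
$$k_\pm=k_0\pm\Lambda\tau\langle s\rangle^{-2},\qquad g_\pm(s)=\exp\Big(-\tau\int_s^\infty k_\pm(t)\frac{dt}t\Big),\qquad F_\pm(s)=\int_s^\infty\frac{g_\pm(t)\,dt}{t^2\omega_L(t)}.$$
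Since $|sg_\pm'/g_\pm|\le C\tau$, integration by parts gives $F_\pm=(1+O(\tau))g_\pm F^0$. Hence, uniformly in $a\le1$,
$$\frac{4\pi}{F_\pm(a)}=(1+O(\tau))\,K_0(a)\,a^{-20\,\mathrm{St}\mp\Lambda\tau^2}. \tag{20}$$

Write $x=|v|/|y|$ and $\Sigma_R=\{|y|=R,\ |v|\le\sqrt R\}$.

**Lemma 10.** For a suitable $\Lambda$ there are smooth functions $H_\pm$ on $\overline{\mathcal O}\setminus\{0\}$ such that
$$LH_+\le0\le LH_-,\qquad H_\pm=F_\pm(|y|)\big(1+O(\tau\langle y\rangle^{-2})\pm\tau^{-1}x^8\big).$$
In particular, for fixed $\tau$, $RH_\pm\to1$ uniformly on $\Sigma_R$ as $R\to\infty$.

*Proof.* Write $F=F_\pm$ and $g=g_\pm$. All constants in this proof are independent of $\Lambda$.

By (13), $\overline{\mathcal O}\setminus\{0\}$ lies in a cone
$$\{y\ne0,\quad |v|\le C|y|,\quad |y-tv|\ge c|y|\ \text{ for }0\le t\le1\}.$$
This cone is star-shaped in $v$. On it, $|\nabla^j\omega(y-v)|\le C_js^{2-j}\langle s\rangle^{-2}$.

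Say that $h$ has *order $l$* if $|\nabla^jh|\le C_js^{-j}\langle s\rangle^{-2l}F$ on the cone for all $j$. Then $F$ has order 0, $\mathcal R$ preserves the order, and $\mathcal B$ raises it by one. So $F_1$, $F_2$ and $\mathcal BF_2$ have orders 1, 2 and 3.

Since $\nabla F=g\nabla F^0$, we have
$$\operatorname{div}(\omega\nabla F)=-\tau k_\pm g\,s^{-3},\qquad \mathcal AF=k_0\,g\,s^{-3}+O(\tau\langle s\rangle^{-4}F).$$
Thus (18) equals
$$\mp\Lambda\tau^3\langle s\rangle^{-2}g\,s^{-3}+O(\tau^3\langle s\rangle^{-4}F).$$
Also, maximising over $x$,
$$L(\tau^{-1}Fx^8)\le F\big(-8\tau^{-1}x^8+C\langle s\rangle^{-2}x^6\big)\le C\tau^3\langle s\rangle^{-8}F .$$
Since $g\,s^{-3}\asymp\langle s\rangle^{-2}F$, the functions
$$H_\pm=F+\tau F_1+\tau^2F_2\pm\tau^{-1}Fx^8$$
have the required properties when $\Lambda$ is large. ∎

### 7.3 The flux from infinity

Fix $\tau$. Let $\theta$ be the first time that $|y|\le R$ or $|r|\le2$. We claim that there are $\epsilon_R\to0$ such that, as $t\to\infty$,
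$$\mathbf P(\theta\le t,\,Z_\theta\notin\Sigma_R)\le\epsilon_Rt+O(1),\qquad \big|\mathbf P(\theta\le t,\,Z_\theta\in\Sigma_R)-4\pi\tau Rt\big|\le\epsilon_Rt+o(t). \tag{21}$$

Up to $\theta$ the process is free. If $\theta>0$ and $Z_\theta\notin\Sigma_R$, then $|v_\theta|>\sqrt R$ for large $R$. Let $V=\sup_{[0,1]}|v|$ for the stationary free velocity. By stationarity, the measure of this event per unit time interval is at most
$$\epsilon_R=C\,E\big[(R+2V)^3;\,V>\sqrt R\big].$$
This proves the first estimate.

For the free process, $y$ is a Brownian motion with generator $\tau\Delta$, started from Lebesgue measure. By the classical formula for the Wiener sausage [19], the measure of paths hitting $\{|y|\le R\}$ by time $t$ is $4\pi\tau Rt+o(t)$. This event contains $\{\theta\le t,Z_\theta\in\Sigma_R\}$ and is contained in $\{\theta\le t\}$. The second estimate follows.

### 7.4 The upper bound

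Choose $A\in((1-\eta)/6,\,1/6)$. If $T\le t$, one of the following occurs.

* **(I)** $\zeta\wedge T\le t$ and $|r_{\zeta\wedge T}|\le2a$.
* **(II)** Between times $\zeta$ and $t$, the path $r$ covers length at least $a$ inside $\{|r|\le2a\}$.

By Proposition 9 and Markov's inequality,
$$\mathbf P'(\mathrm{II})\le C\tau^{-4}e^{-A/\mathrm{St}}a^2\,t .$$

For (I), start in $\mathcal O$ with $|r|>a$, and consider the point $Z_{\zeta\wedge T}$. There are two cases.

* If $x>\tau^{1/9}$, then $|y|\le Ca$ by (13), and $H_+\ge c\tau^{-1/9}F_+(a)$.
* Otherwise the point is not on $\partial\mathcal O$. Then $|r|=a$ and $|y|\le a/(1-\tau^{1/9})$.

In both cases $H_+\ge(1-C\tau^{1/9})F_+(a)$. The stopped process $H_+(Z)$ is a nonnegative supermartingale, so
$$P_z(\mathrm I)\le(1+C\tau^{1/9})\,H_+(z)/F_+(a).$$

On (I) we have $\theta\le\zeta\wedge T$. Apply the Markov property at $\theta$ and use (21). Let $t\to\infty$ and then $R\to\infty$. We obtain
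$$K\le(1+C\tau^{1/9})\frac{4\pi}{F_+(a)}+C\tau^{-5}e^{-A/\mathrm{St}}a^2 .$$
With (20), this is the upper bound in Theorem 2.

### 7.5 The lower bound

Start in $\Sigma_R$ with $R$ large. Stop when $x=\tau^{1/9}$ or $|y|=a(1-\tau^{1/9})$. Until then $Z$ stays in $\mathcal O$, and $H_-(Z)$ is a bounded submartingale. There are three outcomes.

* If the process stops with $x=\tau^{1/9}$, then $H_-\le0$.
* If it stops in the other way, then $|r|<a$ and $H_-\le(1+C\tau^{1/9})F_-(a)$.
* If it never stops, the martingale $y$ has infinite quadratic variation and is unbounded. The limit of $H_-(Z)$ is then $0$.

Therefore
$$P_z(|r_t|<a\text{ for some }t)\ge(1-C\tau^{1/9})\,H_-(z)/F_-(a).$$

The functions $z\mapsto P_z(|r_t|<a\text{ for some }t\le t_1)$ are lower semicontinuous and increase with $t_1$. So their infima over the compact set $\Sigma_R$ converge to the infimum of their limit. Moreover,
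$$\mathbf P(T\le t+t_1)\ge\mathbf P(\theta\le t,\,Z_\theta\in\Sigma_R)\,\inf_{z\in\Sigma_R}P_z(T\le t_1).$$
Let $t$, then $t_1$, then $R$ tend to infinity. By (21),
$$K\ge(1-C\tau^{1/9})\,\frac{4\pi}{F_-(a)}.$$

Finally, write $K=(1-\eta/2)K+(\eta/2)K$. Bound the first part by the last display and (20). Bound the second by Theorem 3(a), with $\eta/2$ in place of $\eta$. For small $\tau$ this gives the lower bound in Theorem 2. ∎
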